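\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pu}{\mathcal{P}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The optimal range of $W^{\sigma,p}$ estimates]{The Optimal Range of $W^{\sigma,p}$ Estimates for Fully Nonlinear Integro-Differential Equations}
\author{Claude}
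\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all exponents $p\in(1,\infty)$ for which interior $W^{\sigma,p}$ estimates hold for concave equations of order $\sigma\in(0,2)$ with kernels of Guillen-Schwab type. The estimate holds if and only if $p>p_0$, where $p_0$ is given by a finite-dimensional eigenvalue problem in every dimension and for all ellipticity constants. One always has $p_0\leq n(1+\sigma)/(n+\sigma)<3$, whereas Kitano's theorem requires $p>n/\sigma$. At $p=p_0$, translation invariant equations satisfy an estimate of restricted weak type, and the weak type estimate fails.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the concave nonlocal equation
\begin{equation}\label{eq}
Iu(x):=\inf_{\beta\in\mathscr{B}}\Tr\bigl(A_\beta(x)D^\sigma u(x)\bigr)=f(x)\quad\mbox{in }B_3\subset\R^n,
\end{equation}
where $n\geq2$, $0<\sigma<2$ and
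\begin{gather*}
D^\sigma u(x):=\frac{\A(n,-\sigma)}{2}\int_{\R^n}\delta(u,x,y)\frac{y\otimes y}{|y|^{n+2+\sigma}}dy,\\
\delta(u,x,y):=u(x+y)+u(x-y)-2u(x).
\end{gather*}
The constant $\A(n,-\sigma)$ is fixed by $\Tr D^\sigma=-(-\Delta)^{\sigma/2}$ and is comparable to $\sigma(2-\sigma)$. Given $0<\lambda<\Lambda$, the coefficients $A_\beta(x)$ belong to the set of symmetric matrices
\[
S_{\lambda,\Lambda}:=\{A\geq O:\lambda Id\leq A_\sigma\leq\Lambda Id\},\qquad A_\sigma:=\frac{\sigma A+\Tr(A)Id}{n+\sigma}.
\]
Kitano \cite[Theorem 4.1]{K} proved that, for uniformly continuous coefficients of small oscillation, bounded viscosity solutions of \eqref{eq} satisfy
\begin{equation}\label{old}
\|D^\sigma u\|_{L^p(B_2)}\leq C\bigl(\|f\|_{L^p(B_3)}+\|u\|_{L^\infty(\R^n)}\bigr)
\end{equation}
if $p>\max\{p^*,n/\sigma\}$. Here $p^*\in[n/2,n)$ is Escauriaza's exponent. Kitano also gave a counterexample at $p=n(1+\sigma)/(n+\sigma)$ for $n=2,3$ and $\sigma>\sqrt n$.

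Our aim is to find the exact range of $p$. We define a number $p_0=p_0(n,\sigma,\Lambda/\lambda)>1$ in Definition \ref{defp0} and prove the following.
\begin{itemize}
\item For every $p>p_0$, the estimate \eqref{old} holds. The norm $\|u\|_{L^\infty}$ can be replaced by a weighted $L^1$ norm, and for strong solutions the coefficients need only have small mean oscillation (Theorem \ref{main}).
\item For $1<p\leq p_0$ it fails, even for constant coefficients and with the weak $L^p$ norm on the left (Theorem \ref{sharp}).
\item For constant coefficients, the $L^{p_0,\infty}$ norm of $D^\sigma u$ is controlled by the Lorentz norm $L^{p_0,1}$ of $f$ (Theorem \ref{endpoint}).
\end{itemize}
The exponent satisfies
\begin{equation}\label{bound}
p_0\leq\frac{n(1+\sigma)}{n+\sigma},\quad\mbox{with equality if }\Lambda\geq(1+\sigma)\lambda.
\end{equation}
Thus every $p\geq1+\sigma$ is allowed in every dimension, and $p_0\to1$ as $\sigma\to0$, while $n/\sigma\to\infty$.

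The second order model for \eqref{old} is the $W^{2,p}$ estimate of Caffarelli \cite{Caf} and Escauriaza \cite{Esc}, which rests on the Aleksandrov-Bakelman-Pucci (ABP) maximum principle. Pucci \cite{Pucci} conjectured the best exponent in that principle. The conjecture was proved in the plane by Astala-Iwaniec-Martin \cite{AIM}, for integer exponents by Kuo-Trudinger \cite{KT}, and recently in general by Chen-Trudinger-Wang \cite{CTW} and Hung-Wu \cite{HW}. The paper \cite{CTW} also has sharp results for the usual notion of uniform ellipticity, and \cite{HW} proceeds through sharp $L^q$ bounds for the adjoint problem. Critical exponents of $L^p$ estimates and of maximum principles are studied by Dong-Kitano \cite{DK}; see also \cite{GRS}.

For nonlocal equations, the regularity theory of Caffarelli-Silvestre \cite{CS} uses an ABP estimate with bounded right hand side. Guillen-Schwab \cite{GS} obtained an integral version for the kernels in \eqref{eq} by means of Riesz potentials, and Yu \cite{Yu} deduced $W^{\sigma,\e}$ estimates from it. Some structure of the kernels is needed here. For general uniformly elliptic kernels, Jiang-Xu \cite{JX} disproved the ABP estimate for every finite $p$, and linear $L^p$ estimates can fail even for uniformly continuous kernels (see \cite{Ryu}). We consider only the kernels in \eqref{eq}.

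As in \cite{GS,K}, we pass to the Riesz potential of $u$. It solves a second order equation whose coefficients lie in the intersection of Pucci's class with the usual uniformly elliptic class, and the exponent of this intersection has to be found. Sharp maximum principles alone do not give it, since they require $p\geq n/2$, while $p_0<n/2$ for $n\geq4$. We use instead an ABP estimate with the $L^1$ norm on the left. For Pucci's class, its subcritical form \eqref{abp2} is dual to bounds for adjoint solutions of the kind studied in \cite{HW}.

The proof of this estimate uses a symmetric function of non-integer degree. It is an integral over scales of truncated determinants of the type introduced by \v Sver\'ak \cite{Sv}, in the way that Burkholder's function is represented in \cite{BM}. We claim no priority for such integrands: see \cite{Gue,MTY} for the plane, including an endpoint maximum principle in \cite{MTY}, and \cite{CTW} for the use of Hessian integrals in higher dimensions. The passage from the ABP estimate to $L^p$ bounds follows the sharp function method of \cite{DKL}. The counterexamples are staircase laminates in the spirit of \cite{AFS}.

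Section \ref{S2} contains the reduction to second order and the definition of $p_0$. The ABP estimates are proved in Section \ref{S3} and the $W^{\sigma,p}$ estimates in Section \ref{S4}. Section \ref{S5} shows that the range is optimal. Viscosity solutions are treated in the Appendix.

\section{Preliminaries}\label{S2}

Matrices are symmetric, $|M|$ is the Frobenius norm, $t^\pm:=\max\{\pm t,0\}$, and $\fint$ denotes an average. We set
\[
\|u\|_{L^1_\sigma}:=\int_{\R^n}\frac{|u(y)|}{(1+|y|)^{n+\sigma}}dy,
\]
\[
\|f\|_{L^{p,1}}:=\int_0^\infty|\{|f|>t\}|^{1/p}dt,\qquad\|f\|_{L^{p,\infty}}:=\sup_{t>0}t|\{|f|>t\}|^{1/p}.
\]
We assume that the $A_\beta$ are measurable and that $\mathscr B$ is countable. An equicontinuous family can always be replaced by a countable dense subfamily. For $u\in L^1_\sigma$, we understand $D^\sigma u$ as the distribution $\zeta\mapsto\int uD^\sigma\zeta$. We call $u\in L^1_\sigma$ an \emph{$L^p$-strong solution} if $D^\sigma u\in L^p_{loc}(B_3)$ and \eqref{eq} holds a.e.

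The linear map $M\mapsto M_\sigma$ is self-adjoint, preserves the trace, and satisfies $\frac{\sigma}{n+\sigma}|M|\leq|M_\sigma|\leq|M|$. The Fourier symbol of $D^\sigma$ is
\begin{equation}\label{symbol}
-|\xi|^{\sigma-2}[\xi\otimes\xi]_\sigma,
\end{equation}
because $\int_{\partial B_1}|y_1|^{\sigma+2}=\frac{1+\sigma}{n+\sigma}\int_{\partial B_1}|y_1|^\sigma$. This gives a local form of \cite[Lemma 5.1]{GS}.

\begin{prop}\label{pot}
There is a linear map $u\mapsto P=P[u]$ on $L^1_\sigma$ such that $\|P\|_{L^1(B_3)}\leq C(n)\|u\|_{L^1_\sigma}$ and $[D^2P]_\sigma=D^\sigma u$ in $B_3$ as distributions.
\end{prop}

\begin{proof}
The function $k(x):=\sigma^{-1}\A(n,-\sigma)\int_{|x|}^1t^{1-n-\sigma}dt$ differs by a constant from the Riesz kernel of order $2-\sigma$. It satisfies $\|k\|_{L^1(B_9)}\leq C(n)$ and $|D^2k(y)|\leq C(n)|y|^{-n-\sigma}$. Hence
\[
P(x):=\int_{\R^n}\Bigl(k(x-y)-\chi_{\{|y|\geq6\}}\bigl(k(y)-Dk(y)\cdot x\bigr)\Bigr)u(y)dy
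\]
obeys the stated bound. For $u\in C_0^\infty(\R^n)$, $P$ is the Riesz potential of $u$ plus an affine function, so the identity follows from \eqref{symbol}. It extends to $L^1_\sigma$ by density.
\end{proof}

Viscosity solutions are defined as in \cite{CS,K}. Thus $u$ is a supersolution if, whenever a $C^2$ function touches $u$ from below at $x$ in a neighborhood $N$, the function $v$ equal to it in $N$ and to $u$ outside $N$ satisfies $Iv(x)\leq f(x)$. Subsolutions are defined symmetrically. The next statement is essentially contained in \cite{K}, and we give a proof in the Appendix.

\begin{prop}\label{visc}
Let $f\in C(B_3)$ and let the $A_\beta$ be equicontinuous. Then a viscosity solution $u\in C(\R^n)\cap L^\infty(\R^n)$ of \eqref{eq} is an $L^p$-strong solution for every $p<\infty$.
\end{prop}

The map $A\mapsto A_\sigma$ sends $S_{\lambda,\Lambda}$ bijectively onto
\[
\K:=\Bigl\{a:\lambda Id\leq a\leq\Lambda Id,\ a\geq\frac{\Tr a}{n+\sigma}Id\Bigr\}.
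\]
The associated minimal operators are
\[
\M^-u:=\min_{A\in S_{\lambda,\Lambda}}\Tr(AD^\sigma u),\qquad\Pu(M):=\min_{a\in\K}\Tr(aM).
\]
We need the following consequences of Perron's method, the local maximum principle, the Evans-Krylov theorem and the Schauder estimate; see \cite{CIL} and \cite[Theorems 4.8, 6.6 and 8.1]{CC}.

\begin{thm}\label{EK}
Let $\F_0(M)=\inf_\beta\Tr(a_\beta M)$ with constant $a_\beta\in\K$. In a ball $B$, the equation $\F_0(D^2h)=g$ with Lipschitz $g$ and continuous boundary values has a solution $h\in C^2(B)\cap C(\overline B)$. If $B=B_1$ and $g=0$, then $\|h\|_{C^{2,\alpha}(B_{1/2})}\leq C\|h\|_{L^1(B_1)}$, where $\alpha\in(0,1)$ and $C$ depend only on $n,\lambda,\Lambda$.
\end{thm}

We now turn to the critical exponent. Let $\xi_{[1]}\geq\dots\geq\xi_{[n]}$ be the ordered entries of $\xi\in\R^n$, and let $\xi_{[0]}:=\infty$. Symmetric functions of $\xi$ and symmetric subsets of $\R^n$ are identified with functions and sets of matrices through the eigenvalues. Put
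\[
\kappa:=\Lambda/\lambda-1,\qquad\omega_k:=\min\{\kappa,(\sigma-(k-1)\kappa)^+\}\quad(1\leq k\leq n).
\]
For $M$ with eigenvalues $\xi$, let
\begin{equation}\label{Phi}
\Phi(M):=\min_{O\leq b\leq\kappa Id,\ \Tr b\leq\sigma}\Tr((Id+b)M)=\sum_{i=1}^n\xi_i-\sum_{k=1}^n\omega_k\,\xi_{[n+1-k]}^- .
\end{equation}
For $b$ as in \eqref{Phi} we have $\lambda(Id+b)\in\K$. Conversely, every $a\in\K$ equals $t(Id+b)$ for such a $b$, where $t\geq\lambda$ is the least eigenvalue of $a$. Hence $\Pu$ and $\Phi$ have the same sign. Since also $\Phi(M)\leq\Tr M-\omega_1\xi_{[n]}^-$, we get
\begin{equation}\label{coer}
\Pu(M)=\lambda\Phi(M)\quad\mbox{and}\quad|M|\leq C\Tr M\qquad\mbox{if }\Phi(M)\geq0.
\end{equation}

\begin{dfn}\label{defp0}
A triple $(l,\mu,\nu)$ is \emph{admissible} if $l\in\{1,\dots,n-1\}$, $\omega_l>0$, $0\leq\mu\leq\nu$,
\begin{equation}\label{adm}
(1+\omega_l)\mu+(1+\kappa)(l-1)\nu=n-l,
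\end{equation}
and $\mu=\nu$ whenever $l=1$ or $\omega_l=\kappa$. For such a triple, let $J$ be the tridiagonal $l\times l$ matrix which acts on $h=(h_0,\dots,h_{l-1})$ by
\[
(Jh)_k:=b_k(h_k-h_{k+1})+\frac{k\nu}{1+\nu}(h_k-h_{k-1}),\qquad h_{-1}=h_l:=0,
\]
where
\[
b_k:=\frac{n-k}{1+\nu}\quad(k<l-1),\qquad b_{l-1}:=\frac{n-l+1}{1+\mu}.
\]
Let $p(l,\mu,\nu)$ be the least eigenvalue of $J$. We set
\[
p_0:=\max\{p(l,\mu,\nu):(l,\mu,\nu)\mbox{ is admissible}\}.
\]
\end{dfn}

The admissible triples form a compact set on which $\nu>0$. The entries of $J$ next to the diagonal are negative, so $J$ is conjugate to a symmetric matrix by a diagonal one. Thus $p(l,\mu,\nu)\leq b_0<n$. By the Perron-Frobenius theorem this eigenvalue is simple and has positive left and right eigenvectors. The triple with $l=1$ gives the value $n(1+\omega_1)/(n+\omega_1)$, and so $1<p_0<n$. Condition \eqref{adm} says that $\Phi$ vanishes at
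\begin{equation}\label{X}
X(l,\mu,\nu):=(\underbrace{1,\dots,1}_{n-l},-\mu,\underbrace{-\nu,\dots,-\nu}_{l-1}).
\end{equation}

\begin{rem}\label{values}
If $\Lambda\geq(1+\sigma)\lambda$, then only $l=1$ is admissible and $p_0=n(1+\sigma)/(n+\sigma)$. The inequality in \eqref{bound} then follows from Theorems \ref{main} and \ref{sharp}, since $S_{\lambda,\Lambda}$ grows with $\Lambda$. The case $l=1$ corresponds to radial examples such as those in \cite{Pucci,K}, and it is not always extremal. For $n=6$, $\sigma=1$ and $\Lambda/\lambda=3/2$ it gives $18/13$, while the only other admissible triple $(2,4/3,4/3)$ gives $p_0=10/7$.
\end{rem}

The objects $\K$, $\Phi$ and $p_0$ make sense for every $\sigma>0$, and all statements below about second order operators hold in this generality.

\section{ABP estimates in $L^1$}\label{S3}

The goal of this section is the following substitute for the maximum principle.

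\begin{thm}\label{ABP}
Let $w\in C^2(B_1)\cap C(\overline{B_1})$ satisfy $w\geq0$ on $\partial B_1$, and let $E:=\{x\in B_1:\Pu(D^2w(x))>0\}$. Then
\begin{equation}\label{abp1}
\|w^-\|_{L^1(B_1)}\leq C\|D^2w\|_{L^{p_0}(E)},
\end{equation}
and for every $q>p_0$,
\begin{equation}\label{abp2}
\|w^-\|_{L^1(B_1)}\leq C\|\Pu(D^2w)\|_{L^q(E)}.
\end{equation}
The constants depend only on $n,\sigma,\lambda,\Lambda$ and, in \eqref{abp2}, on $q$.
\end{thm}

In Lemmas \ref{upper}--\ref{morse}, $q\in(1,n)$ is not an integer and $j$ is its integer part. For $\xi\in\R^n$, define monic polynomials $\Pi_m(t)=\sum_{k=0}^mc_{m,k}t^{m-k}$ by
\[
\Pi_n(t):=\prod_{i=1}^n(t-\xi_i),\qquad\Pi_{m-1}:=\Pi_m'/m.
\]
Their roots $r_{m,1}\geq\dots\geq r_{m,m}$ are real and interlace: $r_{m,i}\geq r_{m-1,i}\geq r_{m,i+1}$. The set $\Gamma_j:=\{r_{j,j}>0\}$ is G\aa rding's cone. It is an open convex cone, also as a set of matrices \cite{Gar}, and its boundary is $\{r_{j,j}=0\}$. Its closure contains all nonnegative matrices. On $\Gamma_j$ we have $\sum\xi_i>0$ and $r_{m,j}\geq r_{j,j}>0$ for $m\geq j$; in particular $\xi_{[j]}>0$. For $t>0$, put
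\[
G_m(\xi,t):=(-1)^j\sum_{k=0}^m\frac{c_{m,k}}{q-k}t^{q-k},\quad\mbox{so that}\quad\partial_tG_m=(-1)^j\Pi_m(t)t^{q-m-1}.
\]
We write $G:=G_n$ and define
\[
F_q(\xi):=G(\xi,\xi_{[j]})\quad(\xi\in\Gamma_j),\qquad\Gamma_q:=\{\xi\in\Gamma_j:F_q(\xi)>0\}.
\]
The function $G(\cdot,t)$ is symmetric and is affine in each $\xi_i$, and $F_q$ is homogeneous of degree $q$. Since $\xi_{[j]}$ is Lipschitz in $\xi$ and $\partial_tG$ vanishes at $t=\xi_{[j]}$, the function $F_q$ is $C^1$ and
\begin{equation}\label{grad}
DF_q(\xi)=(D_\xi G)(\xi,\xi_{[j]}).
\end{equation}

\begin{lem}\label{upper}
We have $F_q(\xi)\leq C(n,q)|\xi|^jr_{j,j}^{q-j}$ on $\Gamma_j$, and $F_q(1,\dots,1)>0$.
\end{lem}

\begin{proof}
Let $j<m\leq n$. From $mc_{m-1,k}=(m-k)c_{m,k}$ we obtain
\[
(m-q)G_m=mG_{m-1}-(-1)^j\Pi_m(t)t^{q-m}.
\]
For $r_{m-1,j}<t<r_{m,j}$, exactly $j-1$ roots of $\Pi_{m-1}$ exceed $t$, so $\partial_tG_{m-1}<0$ there. Consequently
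\[
(m-q)G_m(\xi,r_{m,j})=mG_{m-1}(\xi,r_{m,j})\leq mG_{m-1}(\xi,r_{m-1,j}).
\]
All powers of $t$ in $G_j$ are positive. Iterating from $m=n$ down to $m=j+1$, we therefore find
\[
F_q(\xi)\leq\Bigl(\prod_{m=j+1}^n\frac m{m-q}\Bigr)\int_0^{r_{j,j}}\prod_{i=1}^j(r_{j,i}-t)\,t^{q-j-1}dt.
\]
This gives the upper bound. For $\xi=(1,\dots,1)$ all roots equal $1$, and equality holds at each step.
\end{proof}

\begin{lem}\label{schur}
A vector in $\Gamma_q$ stays in $\Gamma_q$ if some of its entries are increased, or if the entries in a given group are all replaced by their mean.
\end{lem}

\begin{proof}
Let $\xi\in\Gamma_q$, $t:=\xi_{[j]}$ and $a\neq b$. Denote by $G_a$, $G_{ab}$ the $\xi$-derivatives of $G$ at $(\xi,t)$. For $s,s'\geq0$, the vector $\eta:=\xi+se_a-s'e_b$ satisfies $\eta_{[j+1]}\leq t\leq\eta_{[j-1]}$. If $\eta\in\Gamma_j$, the formula for $\partial_tG$ shows that the maximum of $G(\eta,\cdot)$ over the positive part of this interval is attained at $\eta_{[j]}$. Hence $G(\eta,t)\leq F_q(\eta)$.

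For each $s\geq0$ we have $\xi+se_a\in\Gamma_j$, and there is a first $s'=s'(s)>0$ for which $\eta\in\partial\Gamma_j$. Letting $s'$ increase to this value and using Lemma \ref{upper}, we get
\begin{equation}\label{bil}
F_q(\xi)+sG_a-s'(s)(G_b+sG_{ab})\leq0\quad\mbox{for all }s\geq0.
\end{equation}
The choice $s=0$ gives $G_b>0$, for every index $b$. If $G_{ab}$ were negative, the left side of \eqref{bil} would be positive for large $s$. Thus $G_{ab}\geq0$. Because $G$ is symmetric and affine in each entry,
\[
(G_a-G_b)(\xi_a-\xi_b)=-G_{ab}(\xi_a-\xi_b)^2\leq0.
\]
If $\bar\xi$ is obtained by averaging the entries with indices in a set $S$, then \eqref{grad} yields
\[
DF_q(\xi)\cdot(\bar\xi-\xi)=-\frac1{2|S|}\sum_{a,b\in S}(G_a-G_b)(\xi_a-\xi_b)\geq0.
\]
The ray from $\xi$ in the direction $e_b$ and the segment from $\xi$ to $\bar\xi$ lie in $\Gamma_j$, and all points of the segment have the same average $\bar\xi$. So $F_q$ is nondecreasing along both as long as it is positive, and it therefore remains positive.
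\end{proof}

The next lemma is where the value of $p_0$ enters.

\begin{lem}\label{incl}
If $q\geq p_0$, then $\Phi>0$ on $\Gamma_q$.
\end{lem}

\begin{proof}
Suppose that $\xi\in\Gamma_q$ and $\Phi(\xi)\leq0$. By Lemma \ref{schur}, we may add a nonnegative multiple of $(1,\dots,1)$ and assume $\Phi(\xi)=0$. Let $l$ be the number of nonzero terms in the last sum of \eqref{Phi}. As $\sum\xi_i>0$, we have $1\leq l\leq n-1$. Moreover $\omega_l>0$, $\omega_k=\kappa$ for $k<l$, and
\[
\sum_{i\leq n-l}\xi_{[i]}=\sum_{k\leq l}(1+\omega_k)\xi_{[n+1-k]}^->0.
\]
Average the $n-l$ largest entries. Average also the $l$ smallest entries if $\omega_l=\kappa$, and the $l-1$ smallest ones otherwise. These operations preserve the last identity. After dividing by the largest entry, Lemma \ref{schur} gives an admissible triple with $X:=X(l,\mu,\nu)\in\Gamma_q$.

For $0\leq k\leq l-1$, let $N_k$ have $k$ entries equal to $-\nu$ and the others equal to $1$. By Lemma \ref{schur}, $N_k\in\Gamma_q$, so $h_k:=F_q(N_k)>0$. The $j$-th largest entry of $X$ and of each $N_k$ is positive and hence equals $1$. At these points, $F_q$ and its gradient thus agree with those of $G(\cdot,1)$, which is affine in each entry. It follows that the derivative of $F_q$ at $N_k$ with respect to an entry $-\nu$ is $(h_{k-1}-h_k)/(1+\nu)$. With respect to an entry $1$ it is $(h_k-h_{k+1})/(1+\nu)$ if $k<l-1$, and $(h_{l-1}-F_q(X))/(1+\mu)$ if $k=l-1$. Euler's identity $qF_q(N_k)=N_k\cdot DF_q(N_k)$ now reads
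\[
(Jh)_k=qh_k\quad(k<l-1),\qquad(Jh)_{l-1}=qh_{l-1}+b_{l-1}F_q(X).
\]
Pairing this with the positive left eigenvector of $J$, we obtain $p(l,\mu,\nu)>q\geq p_0$, a contradiction.
\end{proof}

For the rest of this section, periodic means $4\Z^n$-periodic, and $Q:=[-2,2)^n$.

\begin{lem}\label{morse}
Let $\varphi\in C^{1,1}(\R^n)$ be periodic, $c>0$ and $M:=cId+D^2\varphi$. Then
\begin{equation}\label{null}
\fint_Q\det(tId-M)dx=(t-c)^n\quad\mbox{for all }t\in\R.
\end{equation}
If $M-\e Id\in\overline{\Gamma_j}$ a.e.\ for some $\e\in(0,c]$, then $\fint_QF_q(M)dx\geq c^qF_q(Id)$.
\end{lem}

\begin{proof}
Let $H_t(M):=(-1)^j\det(tId-M)$ if the $j$-th largest eigenvalue of $M$ exceeds $t$, and $H_t(M):=0$ otherwise. This is a continuous function of $(t,M)$. We first prove \eqref{null} and
\begin{equation}\label{Ht}
\fint_QH_t(M)dx\geq H_t(cId).
\end{equation}
By mollification and continuity, we may assume that $\varphi$ is smooth and $t\neq c$.

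Let $\psi$ be smooth and periodic, $b>0$ and $N:=bId+D^2\psi$. The function $b|x|^2/2+\psi(x)-y\cdot x$ has compact sublevel sets and a compact set of critical points. By Sard's theorem, these points are nondegenerate for a.e.\ $y\in\R^n$. Let $m_i(y)$ be the number of those of index $i$. Since $\R^n$ is contractible, the strong Morse inequalities \cite[\S5]{Mil} state that
\[
\sum_{i\leq k}(-1)^{k-i}m_i(y)\geq(-1)^k\quad(0\leq k\leq n),
\]
with equality for $k=n$. The map $x\mapsto bx+D\psi(x)$ descends to a map from $\R^n/4\Z^n$ to $\R^n/4b\Z^n$. The area formula therefore gives $\int_{bQ}m_i\,dy=\int_Q|\det N|\chi_{\{\operatorname{ind}N=i\}}dx$, and so
\begin{equation}\label{mor}
\fint_Q(-1)^k\det N\,\chi_{\{\operatorname{ind}N\leq k\}}dx\geq(-1)^kb^n,
\end{equation}
with equality for $k=n$. Take $N=M-tId$ if $t<c$, and $N=tId-M$ if $t>c$. The case $k=n$ is \eqref{null}. For $t<c$, \eqref{Ht} is \eqref{mor} with $k=n-j$. For $t>c$, it is the sum of \eqref{mor} with $k=j-1$ and $(-1)^j$ times \eqref{null}.

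Under the last hypothesis of the lemma, the $j$-th largest eigenvalue of $M$ is at least $\e$. Hence
\[
F_q(M)=G(M,\e)+\int_\e^\infty H_t(M)t^{q-n-1}dt,
\]
and the same formula holds for $cId$. Now $G(M,\e)$ is a linear combination of the coefficients of the characteristic polynomial of $M$. By \eqref{null}, its average is $G(cId,\e)$. The assertion follows from \eqref{Ht}.
\end{proof}

We also need a standard envelope construction.

\begin{lem}\label{env}
Let $\Co$ be a closed convex cone of matrices with $\{M\geq O\}\subset\Co\subset\{\Tr M\geq0\}$. Let $W$ be periodic and semiconcave, and let $c>0$. Then there is a periodic $\varphi\in C^{1,1}(\R^n)$ with $\varphi\leq W$ such that $M:=cId+D^2\varphi$ lies in $\Co$ a.e., and in $\partial\Co$ a.e.\ on $\{\varphi<W\}$.
\end{lem}

\begin{proof}
Let $\mathcal S$ be the set of continuous periodic $\psi\leq W$ such that $\Tr(a(cId+D^2\psi))\geq0$ as a distribution, for all $a$ in the dual cone of $\Co$. It contains the constant $\min W$ and is closed under uniform limits. It is also closed under maxima. To see this, mollify $\psi_1,\psi_2$ and use a smooth convex regularization of the maximum, whose Hessian dominates a convex combination of the two Hessians.

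Put $\varphi:=\sup_{\psi\in\mathcal S}\psi$. If $\delta(W,x,y)\leq2L|y|^2$ for all $x,y$, then
\[
\tfrac12\bigl(\psi_1(\cdot+y)+\psi_2(\cdot-y)\bigr)-L|y|^2\in\mathcal S\quad\mbox{for }\psi_1,\psi_2\in\mathcal S.
\]
Hence $\delta(\varphi,x,y)\leq2L|y|^2$, and the bounded function $\varphi$ is semiconcave and continuous. By Dini's theorem, $\varphi\in\mathcal S$. Thus $\Delta\varphi\geq-nc$, which together with semiconcavity gives $\varphi\in C^{1,1}$.

Suppose that $\varphi(x_0)<W(x_0)$, that $\varphi$ has a second order Taylor polynomial $T$ at $x_0$, and that $M(x_0)$ is interior to $\Co$. Choose $\eta>0$ with $M(x_0)-2\eta Id\in\Co$. For small $r$, the function $T+\eta(r^2/2-|x-x_0|^2)$ is below $W$ in $B_r(x_0)$ and below $\varphi$ near $\partial B_r(x_0)$. Taking its maximum with $\varphi$ in $B_r(x_0)$ and repeating periodically, we get an element of $\mathcal S$ that exceeds $\varphi$ at $x_0$. This is impossible.
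\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{ABP}]
Let $j$ be the integer part of $p_0$, and let
\[
\Co:=\{M\in\overline{\Gamma_j}:\Phi(M)\geq0\}.
\]
This cone satisfies the hypotheses of Lemma \ref{env}, and its interior is $\Gamma_j\cap\{\Phi>0\}$. If $p_0\neq j$, put $F:=F_{p_0}$. If $p_0=j$, put $F:=(-1)^jc_{n,j}=\binom njr_{j,1}\cdots r_{j,j}$. In the latter case $(q-j)F_q\to F>0$ on $\Gamma_j$ as $q\downarrow j$, so Lemma \ref{incl} gives $\Phi>0$ on $\Gamma_j$. In both cases, Lemmas \ref{upper} and \ref{incl} show that $F(Id)>0$, that $F(M)\leq C|M|^{p_0}$ on $\Gamma_j$, and that
\begin{equation}\label{bdry}
\limsup_{\e\downarrow0}F(M+\e Id)\leq0\quad\mbox{for }M\in\partial\Co.
\end{equation}

By adding a small constant we may assume $w>0$ on $\partial B_1$. We may also assume $w^-\not\equiv0$. Extend $w^-$ by zero to $Q$ and then periodically. Fix a smooth periodic $g$ with $-1\leq g\leq0$ and $g=-|x|^2/2$ in $B_1$. For $c>0$, the function $W:=-w^-+cg$ is semiconcave. Let $\varphi$ and $M$ be given by Lemma \ref{env}. Since $\Delta\varphi\geq-nc$ and the Green function of the torus is integrable and bounded below,
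\[
\varphi\leq\fint_Q\varphi+C_0c\leq-4^{-n}\|w^-\|_{L^1(B_1)}+C_0c,\qquad C_0=C_0(n).
\]
We choose $c:=4^{-n}\|w^-\|_{L^1(B_1)}/(C_0+2)$, so that $\varphi\leq-2c$. Then every contact point of $\varphi$ and $W$ in $Q$ lies in $B_1\cap\{w<0\}$, where $W=w-c|x|^2/2$. Hence $M\leq D^2w$ at a.e.\ contact point.

Let $Z\subset Q$ be the set where $M$ is interior to $\Co$. Up to a null set, $Z$ consists of contact points. On it we have $\Phi(D^2w)\geq\Phi(M)>0$ and, by \eqref{coer}, $|M|\leq C|D^2w|$. In particular $Z\subset E$ up to a null set. Apply Lemma \ref{morse} to $M+\e Id$, using \eqref{null} if $p_0=j$. By \eqref{bdry} and Fatou's lemma,
\[
c^{p_0}F(Id)\leq\limsup_{\e\downarrow0}\fint_QF(M+\e Id)\leq C\int_Z|M|^{p_0}\leq C\int_E|D^2w|^{p_0}.
\]
This is \eqref{abp1}.

To prove \eqref{abp2}, replace $(\kappa,\sigma)$ by $(1+\e)(\kappa,\sigma)$ and mark the new objects with a prime. Then $\omega_k'=(1+\e)\omega_k$. Limits of the new admissible triples as $\e\to0$ are thus admissible, and we can fix $\e>0$ with $p_0'<q$. Since $\Phi'=(1+\e)\Phi-\e\Tr$, it follows from \eqref{coer} that $\Pu(M)>0$ and $|M|\leq C\Pu(M)$ whenever $\Phi'(M)>0$. Now \eqref{abp1} for the new parameters and H\"older's inequality give \eqref{abp2}.
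\end{proof}

\section{$W^{\sigma,p}$ estimates}\label{S4}

We can now state the main result.

\begin{thm}\label{main}
Let $\sigma\in(0,2)$, $p\in(p_0,\infty)$ and $R_0>0$. There exist $\theta>0$, depending only on $n,\sigma,\lambda,\Lambda,p$, and $C>0$, depending also on $R_0$, such that the following holds. Assume that for each ball $B\subset B_3$ of radius at most $R_0$ there are constant matrices $\bar A_\beta\in S_{\lambda,\Lambda}$ with
\begin{equation}\label{osc}
\fint_B\sup_{\beta\in\mathscr B}|A_\beta(x)-\bar A_\beta|dx\leq\theta.
\end{equation}
If $u$ is an $L^p$-strong solution of \eqref{eq}, or a viscosity solution under the hypotheses of Proposition \ref{visc}, then
\[
\|D^\sigma u\|_{L^p(B_2)}\leq C\bigl(\|f\|_{L^p(B_3)}+\|u\|_{L^1_\sigma}\bigr).
\]
\end{thm}

\begin{rem}
The constants depend on $\sigma$ only through the class $\K$, which grows with $\sigma$. If $\bar\sigma\in(0,2]$ and $p>p_0(n,\bar\sigma,\Lambda/\lambda)$, the same $\theta$ and $C$ therefore serve for all $\sigma<\bar\sigma$. Enlarging $\Lambda$ so that $\Lambda\geq3\lambda$, we see that for $p>3n/(n+2)$ they can be chosen independently of $\sigma\in(0,2)$.
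\end{rem}

At the critical exponent we have the following.

\begin{thm}\label{endpoint}
Let the $A_\beta$ be independent of $x$, and let $u$ be an $L^p$-strong solution of \eqref{eq} for some $p>p_0$. Then, with $C=C(n,\sigma,\lambda,\Lambda)$,
\[
\|D^\sigma u\|_{L^{p_0,\infty}(B_2)}\leq C\bigl(\|f\|_{L^{p_0,1}(B_3)}+\|u\|_{L^1_\sigma}\bigr).
\]
\end{thm}

Both theorems rest on an estimate for the mean oscillation of the Hessian. Concavity makes the $L^1$ bound of Theorem \ref{ABP} sufficient for it.

\begin{lem}\label{mean}
Let $\F_0$ and $\alpha$ be as in Theorem \ref{EK}, let $q>p_0$ and $0<\rho<1/8$. For $v\in W^{2,q}(B_1)$ and $f:=\F_0(D^2v)$,
\[
\inf_N\Bigl(\fint_{B_\rho}|D^2v-N|^{1/2}\Bigr)^2\leq C\rho^\alpha\|D^2v\|_{L^1(B_1)}+C\rho^{-n-2}\|f\|_{L^q(B_1)},
\]
where $N$ runs over constant matrices and $C=C(n,\sigma,\lambda,\Lambda,q)$.
\end{lem}

\begin{proof}
By density we may take $v\in C^2(\overline{B_1})$. After subtracting an affine function, $\|v\|_{L^1(B_1)}\leq C\|D^2v\|_{L^1(B_1)}$. Let $h$ solve $\F_0(D^2h)=0$ in $B_1$ with $h=v$ on $\partial B_1$. Then $\Pu(\pm D^2(v-h))\leq|f|$, and \eqref{abp2} gives
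\begin{equation}\label{vh}
\|v-h\|_{L^1(B_1)}\leq C\|f\|_{L^q(B_1)}.
\end{equation}
Let $T$ be the second order Taylor polynomial of $h$ at $0$, and put $N:=D^2T$ and $z:=v-T$. By Theorem \ref{EK} and \eqref{vh},
\begin{equation}\label{z}
\rho^{-2}\fint_{B_{4\rho}}|z|\leq C\rho^\alpha\|D^2v\|_{L^1(B_1)}+C\rho^{-n-2}\|f\|_{L^q(B_1)}.
\end{equation}
Choose $a$ in the closure of $\{a_\beta\}$ with $\Tr(aN)=\F_0(N)=0$, and put $Lz:=\Tr(aD^2z)$. Then $Lz=\Tr(aD^2v)\geq f$, and so $|Lz|\leq Lz+2|f|$. Multiplying by a cutoff function and integrating by parts twice, we get
\begin{equation}\label{Lz}
\fint_{B_{2\rho}}|Lz|\leq C\rho^{-2}\fint_{B_{4\rho}}|z|+C\rho^{-n}\|f\|_{L^1(B_1)}.
\end{equation}
In $B_{2\rho}$, write $z$ as the potential of $\chi_{B_{2\rho}}Lz$ for the constant coefficient operator $L$, plus an $L$-harmonic function. The weak $(1,1)$ inequality of Calder\'on-Zygmund for the first part and interior estimates for the second give
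\[
\Bigl(\fint_{B_\rho}|D^2z|^{1/2}\Bigr)^2\leq C\fint_{B_{2\rho}}\bigl(|Lz|+\rho^{-2}|z|\bigr).
\]
Together with \eqref{z} and \eqref{Lz}, this proves the lemma.
\end{proof}

We write $\mathsf M_sg(x):=\sup_{B\ni x}(\fint_B|g|^s)^{1/s}$ and $g^\#(x):=\sup_{B\ni x}\fint_B|g-\fint_Bg|$, where $B$ runs over balls. For $1<r<\infty$ and $g\in L^r(\R^n)$, the good-$\lambda$ inequality of Fefferman-Stein \cite[Chapter IV]{St} gives
\begin{equation}\label{FS}
\|g\|_{L^r}\leq C\|g^\#\|_{L^r}\quad\mbox{and}\quad\|g\|_{L^{r,\infty}}\leq C\|g^\#\|_{L^{r,\infty}}.
\end{equation}

\begin{prop}\label{second}
Let $p>p_0$ and $R_0>0$. There are $\theta$ and $C$, with the dependence stated in Theorem \ref{main}, such that the following holds. Let $\F(M,x)=\inf_\beta\Tr(a_\beta(x)M)$, where the $a_\beta(x)\in\K$ satisfy \eqref{osc} with constant matrices $\bar a_\beta\in\K$. Then, for $v\in W^{2,p}_{loc}(B_3)$,
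\[
\|D^2v\|_{L^p(B_2)}\leq C\bigl(\|\F(D^2v,\cdot)\|_{L^p(B_3)}+\|v\|_{L^1(B_3)}\bigr).
\]
\end{prop}

\begin{proof}
Fix $p_0<q<s<p$, and put $\gamma:=1/q-1/s$, $R:=\min\{R_0,1/4\}$ and $f:=\F(D^2v,\cdot)$. The number $\rho\in(0,1/8)$ will be chosen below.

Suppose first that $v$ is supported in $B_{\rho^2R}(x_0)$ with $x_0\in B_{5/2}$. Extend $v$ and $f$ by zero, and let $g:=|D^2v|^{1/2}$. We claim that
\begin{equation}\label{pt}
(g^\#)^2\leq C(\rho^\alpha+\rho^{-n-2}\theta^\gamma)\mathsf M_s(D^2v)+C\rho^{-n-2}\mathsf M_qf\quad\mbox{in }\R^n.
\end{equation}
It suffices to consider balls $B_r(y)$ that meet the support of $v$. If $r>\rho R$, the Cauchy-Schwarz inequality gives $(\fint_{B_r(y)}g)^2\leq\rho^n\fint_{B_r(y)}|D^2v|$. If $r\leq\rho R$, then $B:=B_{r/\rho}(y)\subset B_{2R}(x_0)\subset B_3$. Let $\F_0$ be formed with the matrices $\bar a_\beta$ of this ball. Since $\sup_\beta|a_\beta-\bar a_\beta|$ is bounded, \eqref{osc} and H\"older's inequality imply
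\[
\Bigl(\fint_B|\F_0(D^2v)|^q\Bigr)^{1/q}\leq\Bigl(\fint_B|f|^q\Bigr)^{1/q}+C\theta^\gamma\Bigl(\fint_B|D^2v|^s\Bigr)^{1/s}.
\]
Lemma \ref{mean}, rescaled to $B$, and the inequality $|g-|N|^{1/2}|\leq|D^2v-N|^{1/2}$ now give \eqref{pt}.

By \eqref{FS} with $r=2p$ and the maximal theorem,
\[
\|D^2v\|_{L^p}\leq C(\rho^\alpha+\rho^{-n-2}\theta^\gamma)\|D^2v\|_{L^p}+C\rho^{-n-2}\|f\|_{L^p}.
\]
Choosing first $\rho$ and then $\theta$ small, we obtain $\|D^2v\|_{L^p}\leq C\|f\|_{L^p}$.

For general $v$, let $2\leq r<r'\leq5/2$ and $\ell:=\rho^2R(r'-r)$. Cover $B_r$ by balls $B_{\ell/2}(x_i)$, $x_i\in B_r$, such that the $B_\ell(x_i)$ have bounded overlap. Apply the previous estimate to $\zeta_iv$, where $\zeta_i\geq0$ is a cutoff function between these two balls. Since $\F$ is positively homogeneous and Lipschitz in $M$,
\[
|\F(D^2(\zeta_iv),x)|\leq\zeta_i|f|+C\bigl(|D\zeta_i||Dv|+|D^2\zeta_i||v|\bigr).
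\]
Summing over $i$ and using the Gagliardo-Nirenberg inequalities, we find an exponent $m=m(n,p)$ such that
\begin{align*}
\|D^2v\|_{L^p(B_r)}&\leq C\bigl(\|f\|_{L^p(B_3)}+\ell^{-1}\|Dv\|_{L^p(B_{r'})}+\ell^{-2}\|v\|_{L^p(B_{r'})}\bigr)\\
&\leq\tfrac12\|D^2v\|_{L^p(B_{r'})}+C\|f\|_{L^p(B_3)}+C(r'-r)^{-m}\|v\|_{L^1(B_3)}.
\end{align*}
The usual iteration over the radii completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By Proposition \ref{visc}, we need only treat strong solutions. Let $P$ be given by Proposition \ref{pot}. Then $P\in W^{2,p}_{loc}(B_3)$ and
\[
\inf_\beta\Tr\bigl([A_\beta(x)]_\sigma D^2P\bigr)=f\quad\mbox{a.e.\ in }B_3.
\]
The matrices $[A_\beta(x)]_\sigma$ lie in $\K$ and satisfy \eqref{osc}. As $|D^\sigma u|\leq|D^2P|$, the estimate follows from Proposition \ref{second}.
\end{proof}

For the endpoint, we combine Proposition \ref{second} with \eqref{abp1}.

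\begin{lem}\label{lorentz}
Let $w$ be as in Theorem \ref{ABP}, and let $\Pu(D^2w)\leq f$ in $B_1$ with $0\leq f\in C(\overline{B_1})$. Then $\|w^-\|_{L^1(B_1)}\leq C\|f\|_{L^{p_0,1}(B_1)}$.
\end{lem}

\begin{proof}
Let $g$ be Lipschitz and supported in $B_2$, with $0\leq g\leq1$, and put $U:=\{g>0\}$. Let $z\leq0$ solve $\Pu(D^2z)=g$ in $B_3$ with $z=0$ on $\partial B_3$. By \eqref{abp2}, rescaled to $B_3$, and Proposition \ref{second} with $p=n$, we have $\|D^2z\|_{L^n(B_2)}\leq C|U|^{1/n}$. Hence \eqref{abp1} and H\"older's inequality give
\begin{equation}\label{restr}
\|z\|_{L^1(B_3)}\leq C\|D^2z\|_{L^{p_0}(U)}\leq C|U|^{1/p_0}.
\end{equation}
Fix $k_0\in\Z$ and $\eta>0$. For each of the finitely many $k\geq k_0$ for which the compact set $E_k:=\{f\geq2^k\}$ is nonempty, choose such a function $g_k$ with $g_k=1$ on $E_k$ and $|\{g_k>0\}|\leq|E_k|+\eta$. Let $z_k$ be the corresponding solution, and put
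\[
V:=\frac{2^{k_0}}{2n\lambda}(|x|^2-1)+\sum_k2^{k+1}z_k.
\]
Since $\Pu$ is superadditive, $\Pu(D^2V)\geq f$ in $B_1$. Also $V\leq0$ in $\overline{B_1}$, so the comparison principle gives $w\geq V$. Using \eqref{restr} and letting $\eta\to0$ and then $k_0\to-\infty$, we conclude that
\[
\|w^-\|_{L^1(B_1)}\leq C\sum_{k\in\Z}2^k|E_k|^{1/p_0}\leq C\|f\|_{L^{p_0,1}(B_1)}.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{endpoint}]
Let $\F_0(M):=\inf_\beta\Tr([A_\beta]_\sigma M)$. If Lemma \ref{lorentz} is used in \eqref{vh}, the proof of Lemma \ref{mean} gives the same estimate with $\|f\|_{L^{p_0,1}(B_1)}$ in place of $\|f\|_{L^q(B_1)}$. Let $v\in W^{2,p}(\R^n)$ have compact support, and put $g:=|D^2v|^{1/2}$ and $f_v:=\F_0(D^2v)$. Applying this estimate on every ball, we obtain
\[
(g^\#)^2\leq C\rho^\alpha\mathsf M_1(D^2v)+C\rho^{-n-2}\mathsf M_*f_v,
\]
where $\mathsf M_*f_v(x):=\sup_{B\ni x}|B|^{-1/p_0}\|f_v\|_{L^{p_0,1}(B)}$. As observed by Stein \cite{St81}, $\mathsf M_*$ maps $L^{p_0,1}$ to $L^{p_0,\infty}$. Indeed, Minkowski's inequality gives $\sum_i\|f_v\|_{L^{p_0,1}(B^i)}^{p_0}\leq\|f_v\|_{L^{p_0,1}}^{p_0}$ for disjoint balls $B^i$, and Vitali's covering lemma applies. Moreover $\mathsf M_1$ is bounded on $L^{p_0,\infty}$, since $p_0>1$. Using the second inequality of \eqref{FS} with $r=2p_0$ and taking $\rho$ small, we get
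\[
\|D^2v\|_{L^{p_0,\infty}}\leq C\|\F_0(D^2v)\|_{L^{p_0,1}}.
\]

We apply this to $v=\zeta P$, where $P$ is from Proposition \ref{pot} and $\zeta$ is a cutoff function between $B_r$ and $B_{r'}$, $2\leq r<r'\leq5/2$. The Gagliardo-Nirenberg inequalities, with an exponent slightly above $p_0$ on the left and one slightly below $p_0$ on the right, give
\[
\bigl\||DP|+|P|\bigr\|_{L^{p_0,1}(B_{r'})}\leq\e\|D^2P\|_{L^{p_0,\infty}(B_{r'})}+C\e^{-m}\|P\|_{L^1(B_3)}
\]
for some $m>0$ and all $\e\in(0,1)$. Iterating over the radii as before, we arrive at
\[
\|D^2P\|_{L^{p_0,\infty}(B_2)}\leq C\bigl(\|f\|_{L^{p_0,1}(B_3)}+\|P\|_{L^1(B_3)}\bigr),
\]
which implies the theorem.
\end{proof}

\section{Examples}\label{S5}

The operator $\M^-$ is of the form \eqref{eq} with constant coefficients. We use it to show that Theorem \ref{main} holds for no smaller exponent, and that $L^{p_0,1}$ cannot be replaced by $L^{p_0}$ in Theorem \ref{endpoint}.

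\begin{thm}\label{sharp}
Let $\sigma\in(0,2)$ and $1<p\leq p_0$. There is no constant $C$ such that
\begin{equation}\label{false}
\|D^\sigma u\|_{L^{p,\infty}(B_2)}\leq C\bigl(\|\M^-u\|_{L^p(B_3)}+\|u\|_{L^\infty(\R^n)}\bigr)
\end{equation}
for all $u\in C^\infty(\R^n)\cap L^\infty(\R^n)$.
\end{thm}

By a \emph{diagonal martingale} we mean a martingale $Y_0,\dots,Y_N$ of diagonal matrices, with finitely many values and $Y_0$ constant, such that $Y_k-Y_{k-1}$ is a multiple of $e_{i_k}\otimes e_{i_k}$ for some nonrandom indices $i_k$. Such martingales are realized by Hessians through a standard oscillation argument; compare \cite{Bou,AFS}.

\begin{lem}\label{transfer}
Let $(Y_k)$ be a diagonal martingale with $Y_0=O$. There is a sequence of smooth $\Z^n$-periodic functions whose Hessians are uniformly bounded and converge in law, as random variables on $[0,1]^n$, to $Y_N$.
\end{lem}

\begin{proof}
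Realize the martingale on $(\R/\Z)^N$ in the form
\[
Y_k-Y_{k-1}=h_k(t_1,\dots,t_k)\,e_{i_k}\otimes e_{i_k},\qquad\int_0^1h_k\,dt_k=0.
\]
Mollification preserves the last condition and the bounds on $h_k$, so it suffices to treat smooth $h_k$. Take smooth periodic $H_k$ with $\partial_{t_k}^2H_k=h_k$. For a large integer $L$, let
\[
\varphi(x):=\sum_{k=1}^NL^{-2k}H_k(Lx_{i_1},\dots,L^kx_{i_k}).
\]
Then $D^2\varphi(x)=Y_N(Lx_{i_1},\dots,L^Nx_{i_N})+O(1/L)$. For each $m\in\Z^N\setminus\{0\}$ we have $\sum_km_kL^ke_{i_k}\neq0$ when $L$ is large. By Weyl's criterion, $(Lx_{i_1},\dots,L^Nx_{i_N})$ becomes uniformly distributed in $(\R/\Z)^N$ as $L\to\infty$.
\end{proof}

\begin{lem}\label{stair}
For each $\tau>0$ there is a diagonal martingale with $Y_0=Id$, $|Y_N|\geq1$ and $\E|\Pu(Y_N)|^{p_0}\leq\tau^{p_0}$.
\end{lem}

\begin{proof}
Choose an admissible triple with $p(l,\mu,\nu)=p_0$. For small $\e>0$, let $J_\e$ be the matrix $J$ with $\mu$ replaced by $\mu-\e$, and let $p_\e$ be its least eigenvalue. The normalized positive eigenvector $v_\e$ of $J_\e$ converges to that of $J$, so its entries are bounded below uniformly. The matrix $J_\e-J$ has a single nonzero entry, which is on the diagonal and is at least $c\e$. Pairing $J_\e v_\e=p_\e v_\e$ with the positive left eigenvector of $J$ gives $p_\e\geq p_0+c\e$. Here and below, $c,C>0$ do not depend on $\e$.

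Put $h:=\e^2$. The martingale runs in rounds $m=0,1,\dots,m_*-1$ of $n$ steps each, and it stays constant once it has stopped. If it has not stopped at the start of round $m$, then some number $k\leq l-1$ of its diagonal entries equal $-\nu t$ and the others equal $t$, where $t:=(1+h)^m$. During the round the entries are visited in turn. The visited entry is multiplied by $1+h$, unless it makes one of the following jumps.
\begin{itemize}
\item An entry $-\nu t$ jumps to $(1+h)t$ with probability $\frac{h\nu}{(1+h)(1+\nu)}$.
\item If fewer than $l-1$ entries are currently negative, an entry $t$ jumps to $-(1+h)\nu t$ with probability $\frac{h}{(1+h)(1+\nu)}$.
\item If $l-1$ entries are currently negative, an entry $t$ jumps to $-(1+h)(\mu-\e)t$ with probability $\frac{h}{(1+h)(1+\mu-\e)}$, and the process then stops.
\end{itemize}
Each step preserves the mean of the visited entry. Since $l\leq n-1$, some entry is always at least $1$.

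Over one round, the substochastic transition matrix of the number $k$ is $Id-hJ_\e+O(h^2)$. Applying its powers to $v_\e$, we see that the probability $S_m$ of not stopping in the first $m$ rounds is at most $C(1-hp_\e+Ch^2)^m$. Thus, for small $\e$,
\[
(1+h)^{p_0m}S_m\leq C(1-c\e h)^m.
\]
The probability of stopping in round $m$ is at most $ChS_m$. In that event the diagonal of the final matrix is a permutation of $t(X+O(\e))$, with $X$ as in \eqref{X}. Since $\Pu(X)=0$, we then have $|\Pu(Y_N)|\leq C\e t$. If the process never stops, then $|\Pu(Y_N)|\leq C(1+h)^{m_*}$. Altogether,
\begin{align*}
\E|\Pu(Y_N)|^{p_0}&\leq C\e^{p_0}\sum_{m\geq0}h(1-c\e h)^m+C(1-c\e h)^{m_*}\\
&\leq C\e^{p_0-1}+C(1-c\e h)^{m_*}.
\end{align*}
As $p_0>1$, it remains to take $\e$ small and then $m_*$ large.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{sharp}]
Assume \eqref{false}. For smooth $\Z^n$-periodic $\varphi$, put $u:=(-\Delta)^{(2-\sigma)/2}\varphi$ and $u_L(x):=L^{-\sigma}u(Lx)$. By \eqref{symbol},
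\[
D^\sigma u_L(x)=[D^2\varphi(Lx)]_\sigma,\qquad\M^-u_L(x)=\Pu(D^2\varphi(Lx)),
\]
while $\|u_L\|_{L^\infty}\to0$ as $L\to\infty$. In the limit, \eqref{false} yields
\[
|\{x\in[0,1]^n:|D^2\varphi(x)|>1/2\}|\leq C\int_{[0,1]^n}|\Pu(D^2\varphi)|^pdx,
\]
with $C$ independent of $\varphi$. By Lemma \ref{transfer}, every diagonal martingale starting at $O$ satisfies
\begin{equation}\label{false2}
\mathbb P(|Y_N|>1/2)\leq C\,\E|\Pu(Y_N)|^p.
\end{equation}

Let $0<\tau<1/2$ and start at $O$. In the first step, move the first entry to $1$ with probability $\tau$. Otherwise move it to $-\tau/(1-\tau)$ and stop, in which case $|\Pu(Y_N)|\leq C\tau$. In step $k=2,\dots,n$, move the $k$-th entry, with mean zero, either to $1$ or to $-(k-1)/(1+\omega_1)$. In the second case stop; then $|Y_N|\geq1$, and $\Pu(Y_N)=0$ by \eqref{Phi}. If the process has not stopped after $n$ steps, it is at $Id$, and we continue it by Lemma \ref{stair}.

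For this martingale, $\mathbb P(|Y_N|\geq1)\geq\tau$. On the other hand, $p\leq p_0$ and H\"older's inequality give $\E|\Pu(Y_N)|^p\leq C\tau^p$. Since $p>1$, this contradicts \eqref{false2} as $\tau\to0$.
\end{proof}

\section{Appendix. The proof of Proposition \ref{visc}}

Let $P=P[u]$ be as in Proposition \ref{pot}, and let $\F(M,x):=\inf_\beta\Tr([A_\beta(x)]_\sigma M)$. We show that $P$ is a viscosity solution of $\F(D^2P,x)=f$ in $B_3$. This suffices. Indeed, $\F$ is uniformly elliptic and concave, and its coefficients are equicontinuous. Caffarelli's theorem \cite[Theorem 7.1]{CC}, applied on small balls, then gives $P\in W^{2,p}_{loc}(B_3)$ for all $p<\infty$. In particular $P$ is twice differentiable a.e.\ and satisfies the equation a.e., and $D^\sigma u=[D^2P]_\sigma$.

We prove the supersolution property; the subsolution property follows in the same way with sup-convolutions. The functions
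\[
u_h(x):=\min_{z\in\R^n}\Bigl\{u(z)+\frac{|x-z|^2}{2h}\Bigr\}
\]
are Lipschitz and semiconcave, are bounded by $\|u\|_{L^\infty}$, and converge to $u$ locally uniformly as $h\to0$. Put $m(y):=\min\{|y|^2,1\}$. Then $\delta(u_h,x,y)\leq C_hm(y)$. For $0\leq\zeta\in C^\infty_0(\R^n)$ we also have
\[
\Bigl|\int\zeta(x)\delta(u_h,x,y)dx\Bigr|=\Bigl|\int u_h(x)\delta(\zeta,x,y)dx\Bigr|\leq C_\zeta m(y).
\]
Hence $\int\zeta|\delta(u_h,x,y)|dx\leq C_{h,\zeta}m(y)$. By Fubini's theorem, the integral defining $D^\sigma u_h$ converges absolutely a.e., is locally integrable, and represents the distribution $D^\sigma u_h$.

Suppose that $u_h$ is twice differentiable at $x$, and let $x^*$ be a minimizer in its definition. Then $|x-x^*|^2\leq4h\|u\|_{L^\infty}$, and
\[
u(x^*+y)-u(x^*)\geq u_h(x+y)-u_h(x)\quad\mbox{for all }y.
\]
So a quadratic polynomial touches $u$ from below at $x^*$. If $x^*\in B_3$, we use it as a test function in $B_\e(x^*)$ and let $\e\to0$. Since $A_\beta\geq O$, this gives
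\begin{equation}\label{ae}
\inf_\beta\Tr\bigl(A_\beta(x^*)D^\sigma u_h(x)\bigr)\leq f(x^*).
\end{equation}

The functions $P_h:=P[u_h]$ converge to $P$ uniformly in $B_3$. They are also semiconcave there. To see this, take $\zeta\in C_0^\infty(B_6)$ with $0\leq\zeta\leq1$ and $\zeta=1$ in $B_4$. Then $P[(1-\zeta)u_h]$ is smooth in $\overline{B_3}$. Up to a constant, $P[\zeta u_h]$ is the convolution of the positive Riesz kernel with $\zeta u_h$, and $D^2(\zeta u_h)\leq C_h\chi_{B_6}Id$ as distributions. By Aleksandrov's theorem, $P_h$ is twice differentiable a.e., and its pointwise Hessian agrees a.e.\ with its locally integrable distributional Hessian. Thus, on any compact subset of $B_3$ and for small $h$, \eqref{ae} becomes
\begin{equation}\label{ae2}
\F(D^2P_h(x),x^*)\leq f(x^*)\quad\mbox{for a.e.\ }x.
\end{equation}

Let $\varphi$ be smooth, and let $P-\varphi$ have a strict local minimum at $x_0\in B_3$. Then $P_h-\varphi$ has local minima $y_h\to x_0$. Apply Jensen's lemma \cite[Lemma A.3]{CIL} to $P_h-\varphi+|\cdot-y_h|^4$. It provides points $x_h\to x_0$ at which \eqref{ae2} holds and $D^2P_h(x_h)\geq D^2\varphi(x_0)-o(1)Id$. By ellipticity and continuity, $\F(D^2\varphi(x_0),x_0)\leq f(x_0)$, as required.\qed

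\end{document}
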